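\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the independence numbers of some distance graphs:\\
a short proof of the Cherkashin--Kulikov--Raigorodskii theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G_n$ be the graph on the vectors from $\{-1,0,1\}^n$ with three nonzero coordinates, in which
adjacency means scalar product $1$. Cherkashin, Kulikov and Raigorodskii found the independence
number of $G_n$ by a case analysis supported by computer calculations. We give a short
self-contained proof of their formula. It treats all dimensions together and needs no computer.
\end{abstract}

\section{Introduction}

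The Hadwiger--Nelson problem asks for the {\it chromatic number} $\chi(\R^n)$, the least number of
parts into which $\R^n$ can be split so that no part contains two points at distance $1$. The number
$\chi(\Q^n)$ is defined in the same way; see \cite{Soi} for the history. A standard source of lower
bounds is a finite {\it distance graph} $G=(V,E)$, whose vertices are points and whose edges are the
pairs of points at one prescribed distance. Such a graph needs at least $|V|/\alpha(G)$ colors, where
the {\it independence number} $\alpha(G)$ is the largest size of a set of pairwise non-adjacent
vertices. With $(0,1)$-vectors as vertices, Larman and Rogers \cite{LR} obtained in this way a
quadratic lower bound, and Frankl and Wilson \cite{FW} an exponential one. Raigorodskii \cite{Rai}
passed to $(-1,0,1)$-vectors and proved that $\chi(\R^n)\ge(1.239\ldots+o(1))^n$.

This paper concerns the graph $G_n$ whose vertices are the vectors from $\{-1,0,1\}^n$ with exactly
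three nonzero coordinates and whose edges are the pairs with scalar product $1$.

\begin{theorem}[Cherkashin, Kulikov, Raigorodskii \cite{CKR}]\label{main}
Put $c(n)=0,1,2,2$ for $n\equiv 0,1,2,3 \pmod 4$, respectively. For every $n\ge1$,
$$
\alpha(G_n)=\max\{6n-28,\ 4n-4c(n)\}.
$$
\end{theorem}

This is a signed analog of a lemma of Nagy \cite{Nagy}, according to which the subgraph of $G_n$
induced by the $(0,1)$-vectors has independence number $n-c(n)$. The proof in \cite{CKR} (we refer to
the arXiv version) removes signed coordinates of small degree, classifies certain tight
configurations, and settles $n\ge14$ by considering six cases. Smaller dimensions require separate
arguments: $n\le6$ is left to a computer, and $n=7$ is taken from Cibulka \cite{Ci}. Both ranges of
$n$ rely on a table of computed independence numbers. The theorem is discussed by Cherkashin and
Kiselev \cite{CK}, who study other forbidden scalar products, and by Lobatskii and Shubin \cite{LS},
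who adapt its method to a problem with four nonzero coordinates and large $n$. We have not found
another proof in the literature.

Our aim is to prove Theorem~\ref{main} by hand, for all $n$ at once. We keep several things from
\cite{CKR}: the terminology, the two constructions, the division into the cases ``quad'' and
``snake'', the count in the first case, and the idea of removing $t$ signed coordinates with at most
$3t-14$ vertices in the second. The new ingredient is the number $s$ of coordinates of which exactly
one sign is removed. We show that the removed part can be chosen to have at most
$$
\min\{3t-14,\ 2t+s-8\}
$$
vertices, while the other $m=2n-t$ signed coordinates carry at most
$$
\max\{3m-14,\ 2m-s\}
$$
vertices. On adding, $s$ cancels, and the total is at most $6n-28$ or at most $4n-8$. This replaces
the removal of small degrees, the classification, the separate dimensions and the computations.

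Section~\ref{pre} contains the definitions, the lower bound and a lemma on the local structure of
independent sets. The upper bound is proved in Section~\ref{upper}. No outside results are used.

Adjacent vertices of $G_n$ are at distance $2$, so halving all the vectors gives a unit distance
graph in $\Q^n$. Hence the following corollary is now also free of computer calculations.

\begin{theorem}[\cite{CKR}]
For every $n\ge3$,
$$
\chi(\R^n)\ge\chi(\Q^n)\ge\frac{8\binom n3}{\max\{6n-28,\ 4n-4c(n)\}}.
$$
In particular, $\chi(\Q^{10})\ge30$, $\chi(\Q^{11})\ge35$ and $\chi(\Q^{12})\ge37$.
\end{theorem}

\section{Preliminaries and the lower bound in Theorem~\ref{main}}\label{pre}

\subsection{Definitions}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The $2n$ vectors $\pm e_i$ are called
{\it signplaces}, and $\Sigma_n$ denotes the set of all of them. We write $\bar x=-x$. A {\it place}
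is a pair $\{x,\bar x\}$; the places of signplaces $x,y,z,w$ are denoted by $X,Y,Z,W$. For
$S\subseteq\Sigma_n$, let $s(S)$ be the number of places having exactly one signplace in $S$. Thus
$s(S)=s(\Sigma_n\setminus S)$.

We identify a vertex $x+y+z$ of $G_n$ with the set $\{x,y,z\}$. Its {\it base} is the unordered
triple of places $XYZ$. A vertex {\it meets} a set of signplaces if it intersects that set.

Two vertices have scalar product $1$ exactly when they have one common place and agree on it, or have
three common places and disagree on just one of them. Therefore a set of vertices is independent if
and only if it satisfies two conditions.

\begin{itemize}
\item[(I)] Two vertices with a common signplace have at least two common places.
\item[(II)] Two distinct vertices on the same base differ in at least two signs.
\end{itemize}

\subsection{Two constructions}

Both constructions come from \cite{CKR}. To {\it fill} a base means to take the four vertices on it
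that have an even number of negative coordinates. These four vertices satisfy (II).

Choose $\lfloor n/4\rfloor$ disjoint groups of four places and fill all the bases inside each group.
If three places are left over, fill their base as well. Two filled bases never have exactly one
common place, so we obtain an independent set. Its size is $4n-4c(n)$.

Now let $n\ge6$. Fill the base formed by the places $1,2,3$ and add the vertices
$$
e_1-e_2+e_i,\qquad e_2-e_3+e_i,\qquad e_3-e_1+e_i\qquad(7\le i\le n).
$$
This set is called a {\it cobra}. Condition (II) is clear. Any two of its vertices share one of the
first three places, which gives (I) for the signplaces $e_i$ with $i\ge7$. All the vertices
containing $e_1$ meet place $2$, all those containing $-e_1$ meet place $3$, and so on cyclically,
which gives (I) for the other signplaces. For a second cobra, fill the base formed by the places
$4,5,6$ and add
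$$
e_4-e_5-e_i,\qquad e_5-e_6-e_i,\qquad e_6-e_4-e_i\qquad(7\le i\le n).
$$
The two cobras share neither a signplace nor a base, so their union is independent. It has
$2(4+3(n-6))=6n-28$ vertices. For $n\le5$ we have $6n-28<4n-4c(n)$, so the lower bound in
Theorem~\ref{main} holds for all $n$.

\subsection{A basic lemma}

Fix an independent set $A$. From now on, ``vertex'' means a vertex from $A$. The {\it degree} $d(x)$
of a signplace $x$ is the number of vertices containing it. The {\it link} of $x$ is the simple graph
formed by the pairs of places $YZ$ such that some vertex on the base $XYZ$ contains $x$.

\begin{lemma}\label{basic}
Let $x$ be a signplace.
\begin{itemize}
\item[\rm(i)] At most two vertices on a base $XYZ$ contain $x$. If there are two, then together they
use all four signplaces of $Y\cup Z$. In particular, a base carries at most four vertices.
\item[\rm(ii)] The link of $x$ is a star (possibly with no edges) or a triangle.
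\end{itemize}
\end{lemma}

\paragraph{Proof.} By (II), two vertices on $XYZ$ containing $x$ differ both on $Y$ and on $Z$. This
gives (i). By (I), the edges of the link pairwise intersect. This gives (ii). \hfill$\square$

\section{Proof of the upper bound in Theorem~\ref{main}}\label{upper}

\subsection{Setting up the proof}

Let $S\subseteq\Sigma_n$, and let $A$ be an independent set all of whose vertices are contained in
$S$. For $D\subseteq S$, denote by $b(D)$ the number of vertices meeting $D$. The other vertices form
an independent set on $S\setminus D$.

Let $a$ be the maximum degree of a signplace. If $a\le4$, then summing the degrees gives
$|A|\le4|S|/3$. If $a\ge5$, there are two cases.

\begin{enumerate}
\item The link of some signplace of degree $a$ is a triangle (``quad'').
\item The link of every signplace of degree $a$ is a star (``snake'').
\end{enumerate}

In each case we find a set $D$ for which $b(D)$ is small.

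\subsection{The ``quad'' case}

\begin{lemma}\label{quad}
In the first case there are four places such that the set $D$ of all signplaces of $S$ on these
places is nonempty and satisfies
$$
b(D)\le 2|D|-s(D)\le16.
$$
\end{lemma}

\paragraph{Proof.} Let $d(x)=a$, and let the link of $x$ be the triangle on $Y,Z,W$. By
Lemma~\ref{basic}(i), we have $a\le6$, and two of the three bases, say $XYZ$ and $XYW$, each carry
two vertices containing $x$. In particular, $Y\cup Z\cup W\subseteq S$.

Take a vertex not meeting $X$. If it meets $Y$ or $Z$, then it shares a signplace with a vertex on
$XYZ$, so by (I) it meets both $Y$ and $Z$. The same holds for $Y$ and $W$. Thus it either has the
base $YZW$ or meets none of $Y,Z,W$. For $D=S\cap(X\cup Y\cup Z\cup W)$ we get
$b(D)\le d(x)+d(\bar x)+4$. If $\bar x\in S$, then $b(D)\le16=2|D|-s(D)$. Otherwise
$b(D)\le10<13=2|D|-s(D)$. \hfill$\square$

\subsection{The ``snake'' case}

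\begin{lemma}\label{snake}
In the second case there is a set $D\subseteq S$ such that
\begin{equation}\label{first}
b(D)\le3|D|-14
\end{equation}
and, if $S=\Sigma_n$, also
\begin{equation}\label{second}
b(D)\le2|D|+s(D)-8.
\end{equation}
\end{lemma}

Note that both inequalities are equalities when $A$ is a cobra and $D$ is the set of its signplaces.

\paragraph{Proof.} Call such a set {\it good}, and suppose that no good set exists.

\medskip
{\it Step 1: a candidate for $D$.} Let $x$ be any signplace of degree $a$. Its link is a star with at
least three edges; let $Y$ be the center. Every vertex containing $x$ consists of $x$, a signplace
from $Y$ and a third signplace. By (II), these third signplaces are distinct. They form a set $T$ of
size $a$, the {\it tail} of $x$.

Since $a\ge5$, we can fix $y\in Y$ lying in at least three of the vertices containing $x$. Their
bases are distinct by (II), so the link of $y$ has at least three edges at $X$. By
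Lemma~\ref{basic}(ii),
\begin{equation}\label{partner}
\text{every vertex containing $y$ meets $X$.}
\end{equation}

Let $D$ consist of all $z\in S$ such that every vertex containing $z$ meets $X\cup Y$. By (I),
\begin{equation}\label{inside}
\text{every vertex meeting both $X$ and $Y$ is contained in $D$.}
\end{equation}
In particular, $T\subseteq D$. Also $S\cap(X\cup Y)\subseteq D$, so a vertex meets $D$ if and only if
it meets $X\cup Y$. Let $p$ be the number of vertices that contain $\bar y$ and meet $X$. Then
\eqref{partner} gives
\begin{equation}\label{count}
b(D)=a+d(\bar x)+d(\bar y)-p.
\end{equation}

\medskip
{\it Step 2: $D=X\cup Y\cup T$.} Suppose that exactly $r\ge1$ of the signplaces $\bar x,\bar y$ lie
outside $S$. Then $b(D)\le(3-r)a$ and $|D|\ge a+4-r$, so
$$
3|D|-14-b(D)\ge r(a-3)-2\ge0.
$$
As $S\ne\Sigma_n$, the set $D$ is good, a contradiction. Hence $D$ contains $D_0=X\cup Y\cup T$.

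Let $f$ be the number of places with both signplaces in $T$, and put $g=\max\{f,1\}$. We have
$|D_0|=a+4$ and $s(D_0)=a-2f$, so for $D_0$ the right-hand sides of \eqref{first} and \eqref{second}
are $3a-2$ and $3a-2f$. Each additional signplace raises the first of them by $3$ and the second by
at least $1$. Since $D$ is not good and $2g\le a$,
\begin{equation}\label{large}
b(D)>3a-2g\ge2a.
\end{equation}

By \eqref{count} and \eqref{large}, $d(\bar y)>p$, that is, the link of $\bar y$ has an edge avoiding
$X$. On the other hand, for each of the $f$ places $Z\subseteq T$, the base $XYZ$ carries two
vertices containing $x$, and one of them contains $\bar y$. So at least $f$ vertices contain both $x$
and $\bar y$. In particular, $p\ge f$, and the link of $\bar y$ has at least $f$ edges at $X$. By
Lemma~\ref{basic}(ii), $f\le2$. Moreover, if $f=2$, then this link is a triangle, and so
$d(\bar y)\le a-1$ because we are in the second case. For every value of $f$ we thus have
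$d(\bar y)\le a+1-g$, whence
\begin{equation}\label{small}
b(D)\le2a+d(\bar x)+1-g-p.
\end{equation}
In particular, $b(D)\le3a+1-2f$. This would make $D$ good if it were larger than $D_0$. Therefore
$D=X\cup Y\cup T$. Comparing \eqref{large} with \eqref{small}, we also get
\begin{equation}\label{key}
\bigl(a-d(\bar x)\bigr)+p\le g.
\end{equation}

\medskip
{\it Step 3: the choice of $x$.} Steps 1 and 2 apply to every signplace of degree $a$. Among these,
choose $x$ with $d(\bar x)$ as large as possible.

Suppose that $d(\bar x)<a$. Then \eqref{key} gives $f\le p<g$, so $f=p=0$ and $g=1$. Hence all the
vertices containing $x$ contain $y$, and $d(y)=a$. By the choice of $x$, we have
$d(\bar y)\le d(\bar x)<a$. Now \eqref{count} gives $b(D)\le3a-2$, contrary to \eqref{large}.

So $d(\bar x)=a$, and Steps 1 and 2 apply to $\bar x$ too. Let $W$ and $w$ play for $\bar x$ the
roles of $Y$ and $y$. If $W=Y$, then every vertex meeting $X$ meets $Y$, and
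$b(D)\le d(y)+d(\bar y)\le2a$, contrary to \eqref{large}. Thus $W\ne Y$.

Every vertex containing $w$ meets $X$, so $w\in D$, and hence $w\in T$. This means that some vertex
on the base $XYW$ contains $x$. Symmetrically, some vertex on this base contains $\bar x$. By (II),
these two vertices differ on $Y$ or on $W$.

If both signplaces of $W$ occur on the base $XYW$, then $W\subseteq D$ by \eqref{inside}, so
$W\subseteq T$. Then $x$ lies in two vertices on this base, and by Lemma~\ref{basic}(i) both
signplaces of $Y$ occur on it. Symmetrically, if both signplaces of $Y$ occur on the base, then
$\bar x$ lies in two vertices on it, and both signplaces of $W$ occur. One of the two assumptions
holds, and each implies the other, so both hold.

Thus $W\subseteq T$, which gives $f\ge1$ and $g=f$. Also, one of the two vertices on $XYW$ containing
$\bar x$ contains $\bar y$. Together with the $f$ vertices containing $x$ and $\bar y$ found in
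Step~2, it gives $p\ge f+1=g+1$. This contradicts \eqref{key}. \hfill$\square$

\subsection{End of the proof}

First we bound an independent set on an arbitrary set of signplaces.

\begin{lemma}\label{rest}
If all the vertices of an independent set $A$ are contained in $S$, then
$$
|A|\le\max\{3|S|-14,\ 2|S|-s(S)\}.
$$
\end{lemma}

\paragraph{Proof.} We use induction on $m=|S|$, the case $m=0$ being trivial.

Let $a\le4$, so that $|A|\le\lfloor4m/3\rfloor$. If $m\ge9$, this is at most $3m-14$. If $m\le8$ and
$S$ contains a whole place, it is at most $m+2\le2m-s(S)$. If $S$ contains no whole place, we apply
the well-known ``oddtown'' argument (see \cite{Ber}). The scalar product of two distinct vertices is
now the number of their common signplaces, so it is $0$ or $2$. Hence the Gram matrix of $A$ is the
identity matrix modulo $2$, and its determinant is nonzero. So the vectors of $A$ are linearly
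independent. They lie in the span of $S$, whence $|A|\le m=2m-s(S)$.

In the ``quad'' case, take $D$ from Lemma~\ref{quad}. No place meets both $D$ and $S\setminus D$, so
$s(S)=s(D)+s(S\setminus D)$. On passing from $S\setminus D$ to $S$, the two terms of the maximum grow
by $3|D|$ and by $2|D|-s(D)$. Both numbers are at least $b(D)$, so the claim follows from the
induction hypothesis for $S\setminus D$.

In the ``snake'' case, take $D$ from Lemma~\ref{snake}; it is nonempty by \eqref{first}. By
induction, at most $3|S\setminus D|$ vertices avoid $D$. Adding \eqref{first}, we get $|A|\le3m-14$.
\hfill$\square$

\bigskip

Now put $F(n)=\max\{6n-28,\ 4n-4c(n)\}$ for $n\ge0$. Directly from the definition,
$F(n)\ge4n-8$, and $F(n)\ge F(n-4)+16\ge16$ for $n\ge4$. We show by induction on $n$ that every
independent set $A$ in $G_n$ has at most $F(n)$ vertices. For $n\le2$ there are no vertices, and for
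$n=3$ Lemma~\ref{basic}(i) gives $|A|\le4=F(3)$. Let $n\ge4$ and $S=\Sigma_n$.

\begin{itemize}
\item If $a\le4$, then $|A|\le8n/3\le\max\{16,\ 4n-8\}\le F(n)$.

\item In the ``quad'' case, at most $16$ vertices meet the four places from Lemma~\ref{quad}. The
others lie in a copy of $G_{n-4}$, so $|A|\le16+F(n-4)\le F(n)$.

\item In the ``snake'' case, take $D$ from Lemma~\ref{snake} and put $m=2n-|D|$. Since
$s(\Sigma_n\setminus D)=s(D)$, Lemma~\ref{rest} shows that the number of vertices avoiding $D$ is at
most $3m-14$ or at most $2m-s(D)$. Adding \eqref{first} to the former bound gives $|A|\le6n-28$.
Adding \eqref{second} to the latter gives $|A|\le4n-8$. Either way, $|A|\le F(n)$.
\end{itemize}

This proves Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{Ber} E.~R. Berlekamp, {\it On subsets with intersections of even cardinality}, Canad. Math.
Bull. 12 (1969), 471--474.

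\bibitem{CK} D. Cherkashin, S. Kiselev, {\it Independence numbers of Johnson-type graphs},
arXiv:1907.06752.

\bibitem{CKR} D. Cherkashin, A. Kulikov, A. Raigorodskii, {\it On the chromatic numbers of
small-dimensional Euclidean spaces}, Discrete Appl. Math. 243 (2018), 125--131; arXiv:1512.03472.

\bibitem{Ci} J. Cibulka, {\it On the chromatic number of real and rational spaces}, Geombinatorics 18
(2008), 53--65.

\bibitem{FW} P. Frankl, R.~M. Wilson, {\it Intersection theorems with geometric consequences},
Combinatorica 1 (1981), 357--368.

\bibitem{LR} D.~G. Larman, C.~A. Rogers, {\it The realization of distances within sets in Euclidean
space}, Mathematika 19 (1972), 1--24.

\bibitem{LS} I. Lobatskii, Ya. Shubin, {\it On the maximum number of vectors in $\{0,\pm1\}^n$ with
forbidden inner products}, arXiv:2606.12178.

\bibitem{Nagy} Zs. Nagy, {\it A certain constructive estimate of the Ramsey number} (in Hungarian),
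Mat. Lapok 23 (1972), 301--302.

\bibitem{Rai} A.~M. Raigorodskii, {\it On the chromatic number of a space}, Russian Math. Surveys 55
(2000), 351--352.

\bibitem{Soi} A. Soifer, {\it The New Mathematical Coloring Book}, Springer, 2024.

\end{thebibliography}

\end{document}
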